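\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{On the uniform decay of cuspidal automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cusp forms decay rapidly, but the usual estimates deteriorate as the eigenvalue or the $K$-type grows. We bound the $L^2$ mass of Hecke eigenforms near infinity independently of both, on an arbitrary semisimple group over $\Q$. The mass above logarithmic height $Y$ is $O(e^{-\beta Y})$ as soon as a weak form of the Ramanujan bound holds on a sparse set of primes. This bound holds unconditionally for all Hecke--Maass forms outside an exceptional set which is smaller than the Weyl count by a power. For every eigenfunction, and using only one prime, we show that the mass of a distant shell of bounded width tends to zero uniformly. That result rests on a local theorem about the absence of spherical eigenvectors in representations induced from parabolic subgroups.
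\medskip

\noindent{\bf Keywords:} Cusp forms, rapid decay, escape of mass, Hecke operators, quantum unique ergodicity.
\end{abstract}

\section{Introduction}

A cuspidal automorphic form decays faster than any power of the height on a Siegel set. Miller and Schmid \cite{MS} prove this for smooth forms which need not be $K$-finite. Their bounding constant involves the automorphic representation and a Sobolev norm of the vector. The estimate therefore says nothing about a fixed neighborhood of infinity when the form runs through a sequence of growing eigenvalue. It leaves open the possibility that a positive part of the measure $|F|^2dg$ disappears into the cusps. This ``escape of mass'' is the extra difficulty in quantum unique ergodicity on noncompact quotients, where measure rigidity \cite{Lin,SV} can identify a limit only up to a scalar.

For $SL(2,\Z)$, Soundararajan \cite{Sound} showed that a Hecke--Maass cusp form of norm one has mass $O(t^{-1/2}\log t)$ in the region $\operatorname{Im}z\geq t$, with an absolute constant. Zaman \cite{Zaman} extended the argument to number fields, and de Faveri and Shem-Tov \cite{dFS} treated a congruence quotient of hyperbolic four-space. These proofs use explicit relations among Fourier coefficients. Cohen, Li and Tao \cite{CLT} study escape of mass on hyperbolic surfaces without Hecke operators. On a general group the Fourier coefficients are not governed by unique models, and the Hecke eigenvalues are far from determining them. Our purpose is to give a method which needs no Fourier expansion and treats all groups in the same way, including the exceptional ones.

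We now fix notation. Let $G$ be a connected semisimple group over $\Q$, and put $[G]=G(\Q)\backslash G(\A)$. Groups over number fields are included by restriction of scalars. We write $h:[G]\to\R_{\geq0}$ for the logarithmic height defined in (\ref{height}). On a Siegel set, $1+h(g)$ is comparable to $1+\log\|g\|$. By a {\em Hecke cusp form} we mean a nonzero smooth vector $F$ in an irreducible cuspidal subrepresentation of $L^2([G])$.

Let $\cP$ be the set of primes at which $G$ splits, with finitely many omitted. It has positive density. If $p\in\cP$ and $F$ is invariant under $K_p=G(\Z_p)$, then $F$ has a Satake parameter $\chi_p$, a character of the cocharacter lattice of a split maximal torus. We define $\vartheta_p\geq 0$ by
\[
p^{\vartheta_p}\ =\ \max\{\,|\chi_p(\alpha^\vee)| \ :\ \alpha^\vee\ \text{a coroot}\,\}.
\]
The local representation is tempered exactly when $\vartheta_p=0$. With a constant $\kappa=\kappa(G)>0$ specified in (\ref{kappa}), we set
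\begin{equation}\label{Lambda}
\Lambda_F(L)\ =\ \sum_{p\leq L}p^{-\kappa\vartheta_p},
\end{equation}
where the sum is over those $p\in\cP$ for which $F$ is $K_p$-invariant.
\medskip

\noindent{\bf Theorem A.} Given $0<\eta\leq 1$ and $L_0\geq 1$, there are positive constants $\beta=\beta(G,\eta)$ and $C=C(G,\eta,L_0)$ with the following property. If a Hecke cusp form $F$ satisfies $\Lambda_F(L)\geq L^\eta$ for all $L\geq L_0$, then
\begin{equation}\label{decay}
\int_{h(g)\geq Y}|F(g)|^2\,dg\ \leq\ C\,e^{-\beta Y}\,\|F\|_2^2\qquad\text{for all } Y\geq0.
\end{equation}

No condition is imposed at the real place. The hypothesis holds, for instance, if $F$ is spherical and tempered at $L^\eta$ of the primes of $\cP$ up to $L$. It also holds, with $\eta=1/2$, if $\vartheta_p\leq 1/(4\kappa)$ on a fixed subset of $\cP$ of positive density. In particular mass cannot escape along any sequence of tempered Hecke cusp forms of fixed level, on any semisimple group.

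For Maass forms the proof needs the hypothesis only at very small primes, where it can be verified for nearly all forms. Let $K_\infty\subset G(\R)$ be maximal compact, and $d=\dim G(\R)/K_\infty$.
\medskip

\noindent{\bf Theorem B.} Suppose $G(\R)$ has no compact factor, and fix a compact open subgroup $K_f\subset G(\A_f)$. There are $\beta,c,C>0$ with the following property. In any orthonormal set of $K_\infty K_f$-invariant Hecke cusp forms with Laplace eigenvalues at most $T^2$, $T\geq2$, all but $O(T^{d-c})$ members satisfy (\ref{decay}).
\medskip

For comparison, when $G$ is split and adjoint the total number of such forms has order $T^d$ \cite{LV}. Our next statement allows no exceptions. It requires neither cuspidality nor any bound on the Satake parameter.
\medskip

\noindent{\bf Theorem C.} Fix $p\in\cP$. As $F$ ranges over all $K_p$-invariant unit vectors in $L^2([G])$ which are eigenfunctions of the spherical Hecke algebra at $p$,
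\[
\lim_{Y\to\infty}\ \sup_F\ \int_{|h(g)-Y|\leq1}|F(g)|^2\,dg\ =\ 0 .
\]

We deduce this from a purely local result. In it, the inducing representation is an arbitrary unitary representation of the parabolic subgroup itself.
\medskip

\noindent{\bf Theorem D.} Let $G$ be split and semisimple over $\Q_p$, let $P$ be a proper parabolic subgroup with unipotent radical $N$, and let $\tau$ be a unitary representation of $P(\Q_p)$. Every $K_p$-invariant eigenvector of the spherical Hecke algebra in the unitarily induced representation $\Ind_P^G\tau$ takes its values in the space of $N(\Q_p)$-invariant vectors.
\medskip

Sphericity is essential, as one sees from the discrete series in the Gelfand--Graev representation of $PGL(2,\Q_p)$. For real groups, Weich and Wolf \cite{WW} prove a related theorem on the absence of tempered $L^2$ eigenvalues.

We have not proved (\ref{decay}) for every Hecke cusp form. The case left open is that of forms which violate the Ramanujan bound by a fixed power at nearly all small primes. For these, Theorem C shows that escaping mass would have to spread over an unbounded range of heights, but it does not exclude escape.

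The paper is arranged as follows. Section \ref{sec:siegel} recalls reduction theory and reduces Theorem A to Theorem \ref{thm:main}, which concerns the point where a weighted mass is largest. Rapid decay is used only to show that such a point exists. The idea of working at an extremal point, with many primes at once, comes from \cite{Sound}. Section \ref{sec:unipotent} studies averages over unipotent radicals at finite primes. They yield an uncertainty principle: an eigenfunction at many primes cannot be localized in height. Theorem \ref{thm:main} is proved in section \ref{sec:proof}, Theorem B in section \ref{sec:exceptional}, and Theorems D and C in section \ref{sec:single}. The appendix collects standard facts about Iwahori-fixed vectors.

\section{Mass on Siegel sets}\label{sec:siegel}

We may assume that $G$ is isotropic over $\Q$, since otherwise $[G]$ is compact. Fix a minimal $\Q$-parabolic subgroup $P_0=M_0N_0$ and the maximal $\Q$-split torus $A_0\subset M_0$. Choose a maximal compact subgroup $K=\prod K_v$ with $G(\A)=P_0(\A)K$. After removing finitely many primes from $\cP$, we may suppose that for $p\in\cP$ the group $K_p=G(\Z_p)$ is hyperspecial, and that there are a split maximal torus $T_p$ and a Borel subgroup $B$ over $\Z_p$ with $A_0\subset T_p\subset B\subset P_0$. We write $W$ for the absolute Weyl group and $D=|W|$.

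Let $\fa=X_*(A_0)\otimes\R$, and let $\Delta$ be the set of simple $\Q$-roots. Each $\alpha\in\Delta$ determines a standard maximal parabolic subgroup $P_\alpha=M_\alpha N_\alpha$. It also determines a primitive cocharacter $\nu_\alpha$ of $A_0$ which is central in $M_\alpha$ and satisfies $\alpha(\nu_\alpha)>0$. We equip $\fa$ with a Weyl invariant inner product such that $|\nu_\alpha|\geq1$ for all $\alpha$. Every $w\nu_\alpha$, $w\in W$, is a rational combination of coroots. Hence there is $\kappa=\kappa(G)>0$ such that
\begin{equation}\label{kappa}
|\chi_p(w\nu_\alpha)|^{-1}\ \leq\ p^{\kappa\vartheta_p/(2D)}\qquad(w\in W,\ \alpha\in\Delta,\ p\in\cP).
\end{equation}

Define $H:G(\A)\to\fa$ by $\langle\xi,H(nmk)\rangle=\log|\xi(m)|_\A$ for the $\Q$-characters $\xi$ of $M_0$, and put
\[
\fS_c\ =\ \{\,g\in G(\A)\ :\ \alpha(H(g))\geq-c\ \text{ for all }\alpha\in\Delta\,\}.
\]
By reduction theory \cite{Borel}, \cite[I.2]{MW}, we can fix $c_0\geq0$ so that $\fS=\fS_{c_0}$ maps onto $[G]$. The fibers of $P_0(\Q)\backslash\fS\to[G]$ have bounded cardinality. We need one more standard fact.

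\begin{lem}\label{lem:reduction}
For each $c\geq 0$ there is $c_1>0$ such that, if $\gamma\in G(\Q)$ and both $g$ and $\gamma g$ lie in $\fS_c$, then
\[
|H(\gamma g)-H(g)|\leq c_1,\qquad\text{and}\qquad \alpha(H(g))\geq c_1\ \Longrightarrow\ \gamma\in P_\alpha(\Q).
\]
\end{lem}

\begin{proof}
Let $\gamma$ lie in the rational Bruhat cell of $w$. Then $H(\gamma g)=wH(g)+H(wn)$ with $n\in N_0(\A)$, and every fundamental weight $\varpi$ is bounded above on $H(wN_0(\A))$. Thus
\[
\varpi(H(\gamma g))\ \leq\ \varpi(H(g))-(\varpi-w^{-1}\varpi)(H(g))+O(1).
\]
Since $\varpi-w^{-1}\varpi$ is a nonnegative combination of simple roots, it is bounded below on $H(\fS_c)$. Exchanging $g$ and $\gamma g$ gives the first assertion, and shows that $(\varpi-w^{-1}\varpi)(H(g))$ is bounded. If $\gamma\notin P_\alpha(\Q)$, then $\alpha$ occurs in $\varpi_\alpha-w^{-1}\varpi_\alpha$ with positive coefficient, so $\alpha(H(g))$ is bounded.
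\end{proof}

From now on $c_1$ denotes the constant attached to $c_0$. We define
\begin{equation}\label{height}
h(g)\ =\ \inf\{\,|H(\gamma g)|\ :\ \gamma\in G(\Q),\ \gamma g\in\fS\,\}.
\end{equation}
By the lemma, $h$ and $|H|$ differ by at most $c_1$ on $\fS$. For $Z\in\fa$, let $E(Z)\subset[G]$ be the image of $\{g\in\fS:|H(g)-Z|\leq1\}$, and put
\[
m(Z)\ =\ \int_{E(Z)}|F(g)|^2\,dg .
\]
If $E(Z)$ is nonempty, $Z$ lies within bounded distance of the cone spanned by the $\nu_\alpha$. These vectors have nonnegative inner products. So there is $c_2>0$ such that, whenever $E(Z)\neq\emptyset$ and $|Z|$ is large, some $\alpha\in\Delta$ satisfies
\begin{equation}\label{alpha}
\alpha(Z)\geq c_2|Z|\qquad\text{and}\qquad (Z,\nu_\alpha)\geq c_2|Z| .
\end{equation}

\begin{thm}\label{thm:main}
Let $0<\eta\leq1$ and $0<\beta\leq\eta/(4D\max_\alpha|\nu_\alpha|)$. Put
\[
a=(4D+6)/\eta,\qquad A=(D+1)a+1,\qquad \omega(Z)=e^{\beta|Z|}(1+|Z|)^{-A}.
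\]
There is $y_0=y_0(G,\eta,\beta)$ with the following property. Suppose $F$ is a Hecke cusp form, and $Z\in\fa$ satisfies
\begin{equation}\label{extremal}
m(Z')\,\omega(Z')\ \leq\ 2\,m(Z)\,\omega(Z)\qquad\text{for all }Z'\in\fa .
\end{equation}
Then either $|Z|\leq y_0$, or $\Lambda_F(L)<L^\eta$ for $L=|Z|^a$.
\end{thm}

This implies Theorem A. Indeed, $F$ decays rapidly on Siegel sets \cite[Theorem A]{MS}, so $m\,\omega$ is bounded and a point $Z$ as in (\ref{extremal}) exists. Under the hypothesis of Theorem A we must have $|Z|\leq\max(y_0,L_0^{1/a})$. Since $m(Z)\leq\|F\|_2^2$, we obtain
\begin{equation}\label{ballbound}
m(Z')\ \ll\ e^{-\beta|Z'|}(1+|Z'|)^A\,\|F\|_2^2\qquad\text{for all }Z'\in\fa,
\end{equation}
with a constant independent of $F$. Summing over a sufficiently fine lattice in $\fa$ gives (\ref{decay}), with $\beta/2$ in place of $\beta$.

\section{Unipotent averaging}\label{sec:unipotent}

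Fix $\alpha\in\Delta$, and write $P=MN$ for $P_\alpha$ and $\nu$ for $\nu_\alpha$. Let $S\subset\cP$ be finite, and $K^S=\prod_{v\notin S}K_v$. We work on
\[
\mathcal X\ =\ \bigl(P(\Q)\backslash P(\A)\bigr)\times K^S,
\]
with left Haar measure on $P(\A)$. A right $K_S$-invariant function on $P(\Q)\backslash G(\A)$ pulls back to $\mathcal X$ via $(x,k)\mapsto xk$. We normalize measures so that this preserves integrals. The formula
\[
\tau(b)f(x,k)\ =\ \delta_P(b)^{-1/2}f(xb,k)
\]
defines a unitary representation of $P(\A)$ on $L^2(\mathcal X)$; here $\delta_P$ is the modulus of the action on $N$. For $p\in S$ let $t_p=\nu(p)\in M(\Q_p)$, and
\begin{equation}\label{Up}
U_p\ =\ \int_{N(\Z_p)}\tau(n\,t_p)\,dn ,
\end{equation}
with $dn$ of total mass one. Then $\|U_p\|\leq1$, and for $p\neq q$ the operator $U_p$ commutes with both $U_q$ and $U_q^*$. Formula (\ref{Up}) also makes sense pointwise, for functions which are not square integrable.

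The recurrence below is a form of the classical factorization of Hecke polynomials; compare \cite{And}.

\begin{lem}\label{lem:recurrence}
Let $F$ be a $K_S$-invariant Hecke cusp form and $\phi$ its pullback to $\mathcal X$. Then, for each $p\in S$,
\[
\prod_{w\in W}\bigl(1-\chi_p(w\nu)^{-1}U_p\bigr)\,\phi\ =\ 0 .
\]
\end{lem}

\begin{proof}
The $G(\Q_p)$-translates of $F$ span an irreducible spherical representation $\pi$. Let $I\subset K_p$ be the Iwahori subgroup determined by $B$. Since $t_p$ is central in $M$, the operator $\Theta_\nu$ of the appendix acts on $\pi^I$ as $\delta_P(t_p)^{-1/2}\int_{N(\Z_p)}\pi(nt_p)\,dn$. Pullback to $\mathcal X$ therefore intertwines $\Theta_\nu$ with $U_p$. Now apply (\ref{charpoly}).
\end{proof}

Let $u:\mathcal X\to\R$ be a function of the form $u(x,k)=(H(x),\nu)/|\nu|^2+\text{const}$. It is well defined, because $(H(x),\nu)$ is a multiple of $\log\delta_P(x)$. As $H(t_p)=-(\log p)\,\nu$, the value of $U_pf$ at a point of height $u$ depends only on values of $f$ at height $u-\log p$. Consequently
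\begin{equation}\label{commute}
[u,U_p]=(\log p)\,U_p,\qquad e^{-zu}\,U_p\,e^{zu}=p^{-z}\,U_p\quad(z\in\C).
\end{equation}

The next lemma contains the uncertainty principle. Part b) is related to the Efron--Stein inequality \cite{ES}.

\begin{lem}\label{lem:uncertainty}
For each $p\in S$, let $\Phi_p$ be a polynomial in $U_p$ of degree at most $D$, with constant term $1$, and let $b_p\geq\|\Phi_p\|$ be positive.
\begin{itemize}
\item[\rm a)] If $u^jf\in L^2(\mathcal X)$ for all $j$, then
\[
\|f\|^2\ \ll_D\ \sum_{i+j\leq D}\|u^if\|\;\|\Phi_p\,u^jf\|\qquad(p\in S).
\]
\item[\rm b)] For $f\in L^2(\mathcal X)$ and $j\geq0$,
\[
\sum_{p\in S}\frac{\|\Phi_pf\|^2}{b_p^2}\ \leq\ (j+1)\|f\|^2+\sum_{p_0,\dots,p_j\ \rm distinct}\frac{\|\Phi_{p_0}\cdots\Phi_{p_j}f\|^2}{b_{p_0}^2\cdots b_{p_j}^2}.
\]
\item[\rm c)] If $f$ is locally bounded and $\Phi_pf=0$ for all $p\in S$, then $\Phi_{p_0}\cdots\Phi_{p_j}(u^jf)=0$ for any distinct $p_0,\dots,p_j\in S$.
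\end{itemize}
\end{lem}

\begin{proof}
By (\ref{commute}), $\operatorname{ad}u$ multiplies $U_p^k$ by $k\log p$. Hence
\[
\prod_{k=1}^D\Bigl(1-\frac{\operatorname{ad}u}{k\log p}\Bigr)\,\Phi_p\ =\ 1 .
\]
The left side is a combination of the operators $u^i\Phi_pu^j$, $i+j\leq D$, with coefficients bounded in terms of $D$. Applying it to $f$ and pairing with $f$ gives a).

Let numbers $x_p\in[0,1]$ have sum $s$. If $s\geq j+1$, the sum of $x_{p_0}\cdots x_{p_j}$ over ordered tuples of distinct indices is at least $s(s-1)\cdots(s-j)\geq s$. In every case, then, $s\leq j+1+\sum x_{p_0}\cdots x_{p_j}$. By the spectral theorem this inequality holds for the commuting positive contractions $\Phi_p^*\Phi_p/b_p^2$, and b) follows.

For c), put $\Phi_p(z)=e^{-zu}\Phi_pe^{zu}$. These are polynomials in $U_p$ with entire coefficients, so they all commute. Since $\Phi_p(0)f=0$,
\[
\Phi_{p_0}\cdots\Phi_{p_j}(e^{zu}f)\ =\ e^{zu}\prod_{i=0}^j\bigl(\Phi_{p_i}(z)-\Phi_{p_i}(0)\bigr)f .
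\]
At each point of $\mathcal X$ the right side is $O(z^{j+1})$. Differentiate $j$ times at $z=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Implied constants in this section depend only on $G$, $\eta$ and $\beta$. Put $y=|Z|$, $\widehat Z=Z/y$ and $L=y^a$. We suppose that $y$ is large and that $\Lambda_F(L)\geq L^\eta$, and we shall bound $y$. Note that $m(Z)>0$ by (\ref{extremal}). Choose $\alpha$ as in (\ref{alpha}), and use the notation of section \ref{sec:unipotent}, with $S$ the set of primes occurring in $\Lambda_F(L)$. We normalize $u$ by
\[
u(g)\ =\ (H(g)-Z,\nu)/|\nu|^2,
\]
and we write $Z_s=Z+s\nu$.

We shall restrict $F$ to a tube around the line $s\mapsto Z_s$. Let $\cT\subset P(\Q)\backslash G(\A)$ be the image of the set of $g$ such that
\begin{equation}\label{tube}
|H(g)-Z_{u(g)}|\leq1,\qquad \alpha'(H(g))\geq-c_0\quad\text{for all }\alpha'\in\Delta,\ \alpha'\neq\alpha .
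\end{equation}
It is right $K$-invariant. Multiplying $x\in P(\A)$ on the right by an element of $N(\A)$, or by $t_p^{\pm1}$, changes $H(x)$ only by a multiple of $\nu$. This does not affect (\ref{tube}). Hence multiplication by $1_\cT$ commutes with each $U_p$.

Define $s_0$ by $\alpha(Z_{s_0})=c_1+|\alpha|$. By (\ref{alpha}), $s_0$ is negative and of order $y$. A point satisfying (\ref{tube}) and $u(g)\geq s_0$ lies in $\fS$ and has $\alpha(H(g))\geq c_1$. By Lemma \ref{lem:reduction}, the part $u\geq s_0$ of $\cT$ therefore maps injectively to $[G]$. The image of the slice $|u|\leq1$ contains $E(Z)$. For $s\geq s_0$, the image of the slice $s\leq u\leq s+1$ is covered by boundedly many sets $E(Z')$ with $|Z'-Z_s|\ll1$.

Now set
\[
\sigma=\beta\,(\widehat Z,\nu)-1/y,\qquad \widetilde\psi=e^{\sigma u/2}\,1_\cT\,\phi,\qquad \psi=1_{u\geq s_0}\,\widetilde\psi .
\]
Since $(Z_s,\widehat Z)=y+s(\widehat Z,\nu)$, the extremal property (\ref{extremal}) gives, for $s\geq s_0$,
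\begin{equation}\label{slice}
\|1_{s\leq u\leq s+1}\,\psi\|^2\ \ll\ m(Z)\ e^{-\beta\,(|Z_s|-(Z_s,\widehat Z))}\Bigl(\frac{1+|Z_s|}{y}\Bigr)^{A}e^{-s/y}.
\end{equation}
The first exponential is at most $1$, and $|Z_s|\ll y+|s|$. Summing over slices, we find
\begin{equation}\label{moments}
\|\psi\|^2\gg m(Z),\qquad \|u^j\psi\|^2\ll y^{2j+1}\,m(Z)\quad(0\leq j\leq D),
\end{equation}
and all higher moments are finite as well.

Next we show that $\psi$ is very small near the end of the tube. Let $\ell=D(D+1)\log L$, so that $\ell\ll\log y$. For $s_0\leq s\leq s_0+\ell$ we have $\alpha(Z_s)\ll\ell$. Thus either $|Z_s|\ll\ell$, or $\alpha(Z_s)\leq\frac12c_2|Z_s|$. In the second case (\ref{alpha}) shows that the angle between $Z_s$ and $\widehat Z$ is bounded below, so $|Z_s|-(Z_s,\widehat Z)\gg|Z_s|$. In both cases the right side of (\ref{slice}) is $O(m(Z)\,\ell^Ay^{-A})$. Because $y^A=yL^{D+1}$, it follows that
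\begin{equation}\label{bottom}
\|1_{u\leq s_0+\ell}\;u^j\psi\|^2\ \ll\ y^{2j}L^{-D-1}\,m(Z)\qquad(0\leq j\leq D).
\end{equation}

For $p\in S$ define
\[
\Phi_p\ =\ \prod_{w\in W}\bigl(1-p^{\sigma/2}\chi_p(w\nu)^{-1}U_p\bigr).
\]
By Lemma \ref{lem:recurrence} and (\ref{commute}), $\Phi_p\widetilde\psi=0$. We have $\sigma/2\leq\beta|\nu|\leq\eta/(4D)$. In view of (\ref{kappa}), we may therefore take
\begin{equation}\label{bp}
b_p^2\ =\ 4^D\,L^{\eta/2}\,p^{\kappa\vartheta_p}.
\end{equation}

Let $j\leq D$ and let $p_0,\dots,p_j\in S$ be distinct. The value of $\Phi_{p_0}\cdots\Phi_{p_j}f$ at height $u$ depends only on values of $f$ at heights in $[u-\ell,u]$. Hence $\Phi_{p_0}\cdots\Phi_{p_j}(u^j\psi)$ vanishes for $u>s_0+\ell$, by Lemma \ref{lem:uncertainty}\,c) applied to $\widetilde\psi$. For the same reason,
\[
\|\Phi_{p_0}\cdots\Phi_{p_j}(u^j\psi)\|\ \leq\ b_{p_0}\cdots b_{p_j}\,\|1_{u\leq s_0+\ell}\;u^j\psi\| .
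\]
There are at most $L^{D+1}$ such tuples. Lemma \ref{lem:uncertainty}\,b), together with (\ref{moments}) and (\ref{bottom}), now gives
\begin{equation}\label{upper}
\sum_{p\in S}b_p^{-2}\,\|\Phi_p\,u^j\psi\|^2\ \ll\ y^{2j+1}\,m(Z)\qquad(0\leq j\leq D).
\end{equation}
On the other hand, Lemma \ref{lem:uncertainty}\,a) and (\ref{moments}) show that for every $p\in S$,
\[
m(Z)\ \ll\ \sum_{i+j\leq D}y^{2i+1}\,\|\Phi_p\,u^j\psi\|^2 .
\]
We divide by $b_p^2$, sum over $p$, and use (\ref{upper}). The result is $\sum_{p\in S}b_p^{-2}\ll y^{2D+2}$. But by (\ref{bp}) and our assumption,
\[
\sum_{p\in S}b_p^{-2}\ =\ 4^{-D}L^{-\eta/2}\Lambda_F(L)\ \geq\ 4^{-D}L^{\eta/2}\ =\ 4^{-D}y^{2D+3}.
\]
Hence $y\ll1$, as was to be shown.\qed

\section{The exceptional set}\label{sec:exceptional}

In this section we prove Theorem B. The counting argument is a standard use of the pre-trace inequality. Sharper results of this kind, for split groups, can be found in \cite{FM}. The letters $c,C$ denote positive constants depending on $G$ and $K_f$, which may change from line to line. Let $\{F_i\}$ be the given orthonormal set. We may suppose that $K_f\subset K$ and that $T$ is large.

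We begin with a bound which is not uniform in $T$: each $F=F_i$ satisfies
\begin{equation}\label{poincare}
m(Z)\ \ll\ T^2e^{-c|Z|}.
\end{equation}
To see this, choose $\alpha$ as in (\ref{alpha}). Modulo $P_0(\Q)$, the points $g\in\fS$ with $|H(g)-Z|\leq1$ lie in $\Omega_0\exp(Z)K$, for a fixed compact set $\Omega_0\subset P_0(\A)$. For such $g$, the function $n\mapsto F(ng)$ on $N_\alpha(\Q)\backslash N_\alpha(\A)$ has mean zero and descends to a fixed compact nilmanifold. The norm of $\Ad(g_\infty^{-1})$ on the Lie algebra of $N_\alpha$ is $O(e^{-\alpha(Z)})$. The Poincar\'e inequality therefore gives
\[
\int|F(ng)|^2\,dn\ \ll\ e^{-2\alpha(Z)}\int|\nabla F(ng)|^2\,dn .
\]
We integrate over $g$ and use $\|\nabla F\|_2\leq T$ to obtain (\ref{poincare}).

Take $\eta=1/2$ in Theorem \ref{thm:main}, with $\beta$ at most half the exponent $c$ in (\ref{poincare}). Put $\epsilon=1/(4\kappa)$. Call $F_i$ {\em exceptional} if $\vartheta_p>\epsilon$ for some $p\in\cP$ with $K_p\subset K_f$ and $p\leq(\log T)^{2a}$.

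Let $F_i$ be a form which is not exceptional, and choose $Z$ as in (\ref{extremal}). If $|Z|\geq(\log T)^2$, then $m(Z)\omega(Z)\ll1$ by (\ref{poincare}). Otherwise $L=|Z|^a\leq(\log T)^{2a}$, and Chebotarev's theorem gives $\Lambda_{F_i}(L)\gg L^{3/4}/\log L$ once $L$ is large. Theorem \ref{thm:main} then shows that $|Z|\ll1$. In both cases (\ref{ballbound}) holds, and hence so does (\ref{decay}). It remains to count the exceptional forms.

Let $\mathcal B\subset G(\R)$ be the inverse image of the ball of radius $c/T$ about the origin of $G(\R)/K_\infty$. If $c$ is small, averaging over $\mathcal B$ multiplies each $F_i$ by a scalar of modulus at least $1/2$. Let $f$ belong to the spherical Hecke algebra at a prime $p$ as above, with eigenvalue $\widehat f_i$ on $F_i$. Let $\mathcal C\subset G(\Q_p)$ be the support of $f*f^*$. Bessel's inequality, applied to the kernel of the resulting convolution operator, gives
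\begin{equation}\label{bessel}
\sum_i|\widehat f_i|^2\,|F_i(g)|^2\ \ll\ T^d\,\|f\|_2^2\ \#\{\gamma\in G(\Q)\ :\ g^{-1}\gamma g\in\mathcal B^2\,\mathcal C\,K_f\}.
\end{equation}

We first take $f$ to be the identity. By unfolding, the integral of the right side of (\ref{bessel}) over the image of a set $g_0\mathcal BK_f$ is $O(T^d\operatorname{vol}\mathcal B^3)=O(1)$. The real component of $\exp(-Z)\Omega_0\exp(Z)$ stays in a fixed compact set, and lies within $O(e^{-\alpha(Z)})$ of $M_\alpha(\R)$. The orbit of $M_\alpha(\R)$ is a proper submanifold of $G(\R)/K_\infty$. So $E(Z)$ can be covered by $O(T^d(e^{-c|Z|}+T^{-1}))$ such images. Fix a small $\xi>0$. Summing over $Z$, we obtain
\[
\sum_i\int_{\xi\log T\leq h\leq C\log T}|F_i|^2\ \ll\ T^{d-c\xi}.
\]
By (\ref{poincare}), the mass of each $F_i$ above height $C\log T$ is negligible if $C$ is large. Hence all but $O(T^{d-c\xi})$ of the $F_i$ have at least half of their mass in the region $h\leq\xi\log T$. We discard the others.

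Now fix $p\leq(\log T)^{2a}$, and choose an integer $n$ with $T^{\xi/2}\leq p^n\leq T^\xi$. Let $r$ be the number of coroots. For $1\leq k\leq r$, let $f_k$ be the Hecke operator with Satake transform $\sum_{\alpha^\vee}\chi(\alpha^\vee)^{kn}$. It is supported on elements of norm at most $T^{C\xi}$. The Plancherel measure is carried by unitary $\chi$, so $\|f_k\|_2\leq r$. If $\vartheta_p>\epsilon$, Newton's identities show that one of the $f_k$ has eigenvalue $\gg p^{\epsilon n}\geq T^{\epsilon\xi/2}$ in absolute value.

We integrate (\ref{bessel}), with $f=f_k$, over the region $h\leq\xi\log T$. Central elements $\gamma$ contribute $O(T^d)$. The region has representatives with $\|g_\infty\|\ll T^{C\xi}$ and with $g_f$ in a fixed compact set. So only $O(T^{C\xi})$ elements $\gamma$ occur, and their matrix entries have numerators and denominators $O(T^{C\xi})$. We claim that each noncentral $\gamma$ is counted on a set of measure $O(T^{C\xi-c})$, with $c$ and $C$ independent of $\xi$.

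Cover the relevant part of $G(\R)/K_\infty$ by $O(T^{C\xi})$ translates $g_0\Omega$ of a fixed coordinate box $\Omega$, with $\|g_0\|\ll T^{C\xi}$. As coordinates we use the real Iwasawa decomposition: the logarithm of the unipotent part, and the values of the simple roots on the split part. Put $\gamma'=g_0^{-1}\gamma g_0$. Since $\Ad\gamma$ is a rational matrix other than $1$, we have $\|\Ad\gamma'-1\|\gg T^{-C\xi}$. Using the Hilbert--Schmidt norm, define
\[
R(x)\ =\ \|\Ad(x^{-1}\gamma'x)\|^2-\dim G .
\]
The Cartan decomposition shows that $R(x)\gg\operatorname{dist}(x,\gamma'x)^2$, and that $R(x)\ll T^{-2}$ when $x^{-1}\gamma'x\in\mathcal B^2$. As $G(\R)$ has no compact factor, some finite set of points of $\Omega$ has trivial common stabilizer in $\Ad G(\R)$. The corresponding orbit map is a proper embedding, so
\[
\sup\nolimits_\Omega R\ \gg\ \min(1,\|\Ad\gamma'-1\|)^2\ \gg\ T^{-C\xi}.
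\]
After multiplication by a fixed monomial, $R$ is a polynomial of bounded degree in our coordinates. For a nonzero polynomial of degree at most $e$, the subset of a box on which its absolute value is at most $\varepsilon$ times its maximum has measure $O(\varepsilon^{1/e})$ \cite{BG}. This proves the claim.

For $\xi$ small, the integral of (\ref{bessel}) is thus $O(T^d)$. Hence at most $O(T^{d-\epsilon\xi})$ of the remaining forms have $\vartheta_p>\epsilon$. Summing over $p\leq(\log T)^{2a}$ completes the proof of Theorem B.\qed

\section{A single prime}\label{sec:single}

We first prove Theorem D. Until that proof is complete, algebraic groups are identified with their groups of $\Q_p$-points. We may suppose that $P\supset T_p$. The representation $\tau$ is the direct sum of $\tau^N$ and its orthogonal complement. So we may assume that $\tau$ has no nonzero $N$-invariant vector, and we must show that there is no nonzero eigenvector. If there were one, it would generate an irreducible spherical subrepresentation $\pi\subset\Ind_P^G\tau$; see the appendix.

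Let $I\subset K_p$ be an Iwahori subgroup containing $T_p(\Z_p)$, attached to a Borel subgroup through $T_p$. The double cosets $PwI$ are represented by Weyl group elements $w\in K_p$. They correspond to the conjugates $Q=w^{-1}Pw$ of $P$ which contain $T_p$. Write $Q=M_QN_Q$, let $2\rho_Q$ be the sum of the roots in $N_Q$, and put $\tau_Q(q)=\tau(wqw^{-1})$. An $I$-invariant vector $f\in\Ind_P^G\tau$ is determined by its components $f_Q=f(w)$, and $f_Q$ is fixed by $\tau_Q(I\cap Q)$. For positive constants $c_Q$,
\begin{equation}\label{inner}
\langle f,f'\rangle\ =\ \sum_Qc_Q\,\langle f_Q,f'_Q\rangle .
\end{equation}

Let $B'=T_pN'$ be any Borel subgroup containing $T_p$. We use the operators $\Theta_\mu^{B'}$ of the appendix, and write $\pi^I(B',\chi)$ for their generalized eigenspace with character $\chi$. The {\em exponent} of $\chi$ is the real weight $\lambda$ with $|\chi(\mu)|=p^{\langle\lambda,\mu\rangle}$. We fix a $W$-invariant rational inner product on weights.

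\begin{lem}\label{lem:support}
Suppose the exponent $\lambda$ of $\chi$ is dominant for $B'$. If $f\in\pi^I(B',\chi)$, then $f_Q=0$ for all $Q$ with $(\lambda,\rho_Q)\geq0$.
\end{lem}

\begin{proof}
Positivity and dominance refer to $B'$. Write $Q'\geq Q$ if $2\rho_{Q'}-2\rho_Q$ is a sum of positive roots, possibly empty. This is a partial order, and we first show that the operators are triangular with respect to it. For dominant $\mu$ and $t=\mu(p)$,
\begin{equation}\label{thetaint}
(\Theta^{B'}_\mu f)_Q\ =\ \delta_{B'}(t)^{-1/2}\int_{I\cap N'}f(w\,n\,t)\,dn .
\end{equation}
Let $v_Q\in\bigwedge^{\dim N}\operatorname{Lie}G$ span the top exterior power of $\operatorname{Lie}N_Q$. It has weight $2\rho_Q$, and its line is stable under $Q$. If $wnt$ lies in the double coset of $Q'$, then $(nt)^{-1}v_Q$ is proportional to $i\,v_{Q'}$ for some $i\in I$. The factorization $I=(I\cap\overline N_{Q'})(I\cap Q')$ shows that $i\,v_{Q'}$ has a nonzero component of weight $2\rho_{Q'}$. Every weight occurring in $(nt)^{-1}v_Q$ is $2\rho_Q$ plus a sum of positive roots. Hence $Q'\geq Q$.

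To find the diagonal term, write $n=n_1n_2$ with $n_1\in I\cap N'\cap Q$ and $n_2\in I\cap N'\cap\overline N_Q$. Since $QI=Q\,(I\cap\overline N_Q)$, we have $Q'=Q$ exactly when $t^{-1}n_2t\in I$. Let $\Sigma_0$, $\Sigma_+$ and $\Sigma_-$ be the sums of the positive roots in $M_Q$, $N_Q$ and $\overline N_Q$. These $n_2$ have measure $p^{-\langle\Sigma_-,\mu\rangle}$. Moreover
\[
\delta_{B'}(t)^{-1/2}=p^{\langle\Sigma_0+\Sigma_++\Sigma_-,\,\mu\rangle/2},\qquad \delta_Q(t)^{1/2}=p^{\langle\Sigma_--\Sigma_+,\,\mu\rangle/2}.
\]
Let $e$ denote the average of $\tau_Q$ over $I\cap Q$. On the vector $\tau_Q(t)f_Q$ it agrees with the average over $n_1$. We conclude that
\begin{equation}\label{diagonal}
f_{Q'}=0\ \text{ for all }Q'>Q\quad\Longrightarrow\quad(\Theta_\mu^{B'}f)_Q\ =\ p^{\langle\Sigma_0,\mu\rangle/2}\,e\,\tau_Q(\mu(p))\,f_Q .
\end{equation}

Since $\lambda$ is dominant, the set of $Q$ with $(\lambda,\rho_Q)\geq0$ is closed upward. Suppose the lemma fails. Choose $Q$ maximal in this set such that $f\mapsto f_Q$ is nonzero on $\pi^I(B',\chi)$. By (\ref{diagonal}), the image of this map is a nonzero quotient module of $\pi^I(B',\chi)$. It therefore contains a vector $z\neq0$ with
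\begin{equation}\label{blockeigen}
p^{\langle\Sigma_0,\mu\rangle/2}\,e\,\tau_Q(\mu(p))\,z\ =\ \chi(\mu)\,z\qquad\text{for all dominant }\mu .
\end{equation}

Let $\nu$ be a cocharacter corresponding, under the inner product, to a positive multiple of $\rho_Q$. Then $\langle\Sigma_0,\nu\rangle=0$ and $|\chi(\nu)|\geq1$. The element $s=\nu(p)$ centralizes $M_Q$ and contracts $N_Q$, so $e\,\tau_Q(s)\,e=e\,\tau_Q(s)$. Choose $\mu$ so that $\mu$ and $\mu+\nu$ are both dominant, and compare the two instances of (\ref{blockeigen}). We get $e\,\tau_Q(s)z=\chi(\nu)z$, and hence
\[
\|e\,\tau_Q(s^k)\,z\|\ \geq\ \|z\|\qquad\text{for all }k\geq0 .
\]
As $e$ is an orthogonal projection, it must fix $\tau_Q(s^k)z$. So $z$ is invariant under all the groups $s^{-k}(I\cap N_Q)s^k$, whose union is $N_Q$. This contradicts our assumption on $\tau$.
\end{proof}

\noindent{\it Proof} of Theorem D. By Lemma \ref{lem:dominant} there is a character $\chi$, with $B$-dominant exponent $\lambda$, such that $\pi^I(B,\chi)\neq0$. The adjoint of $\Theta^B_\mu$ is $\Theta^{\overline B}_{-\mu}$. Since $\pi^I$ is finite dimensional, the inner product pairs $\pi^I(B,\chi)$ perfectly with $\pi^I(\overline B,\overline\chi^{\,-1})$. The exponent of $\overline\chi^{\,-1}$ is $-\lambda$, which is $\overline B$-dominant.

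By Lemma \ref{lem:support}, vectors in the first space have nonzero components only where $(\lambda,\rho_Q)<0$. Vectors in the second have nonzero components only where $(\lambda,\rho_Q)>0$. By (\ref{inner}) the two spaces are orthogonal, a contradiction.\qed
\medskip

\noindent{\it Proof} of Theorem C. Suppose there are unit eigenfunctions $F_j$ and heights $Y_j\to\infty$ for which the masses of the shells are bounded below. After passing to a subsequence, we can find $\alpha\in\Delta$ and $\epsilon>0$ with the following property. Let $P=P_\alpha$, and let $\mathcal E_j\subset P(\Q)\backslash G(\A)$ be the image of the set of $g\in\fS$ such that $\bigl||H(g)|-Y_j\bigr|\leq c_1+1$ and $Z=H(g)$ satisfies (\ref{alpha}). Then $\int_{\mathcal E_j}|F_j|^2\geq\epsilon$.

We use the notation of section \ref{sec:unipotent}, with $S=\{p\}$. Limits in $j$ are taken along a fixed nonprincipal ultrafilter. Let $\mathcal C_0=K_p\subset\mathcal C_1\subset\cdots$ be compact $K_p$-bi-invariant sets exhausting $G(\Q_p)$. For fixed $n$ and large $j$, the set $\mathcal E_j\mathcal C_n$ maps injectively to $[G]$, by Lemma \ref{lem:reduction} applied to a larger Siegel set.

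For a finitely supported function $v$ on $G(\Q_p)/K_p$, put $F_{j,v}(g)=\sum_{g'}v(g')F_j(gg')$ and
\[
\mathcal N(v)\ =\ \sup_n\ \lim_j\ \int_{\{(x,k)\in\mathcal X\,:\ xk\,\in\,\mathcal E_j\mathcal C_n\}}|F_{j,v}(xk)|^2 .
\]
For $b\in P(\Q_p)$, the two families of sets $\mathcal E_j\mathcal C_n$ and $\mathcal E_j\mathcal C_nb$ are cofinal in each other, uniformly in $j$. Hence $\mathcal N(bv)=\delta_P(b)\,\mathcal N(v)$. If $v_0$ is the indicator function of $K_p$, then $\epsilon\leq\mathcal N(v_0)\leq1$. The $P(\Q_p)$-translates of $v_0$ span all $v$, so $\mathcal N$ is a finite, positive semidefinite Hermitian form.

The associated Hilbert space carries the unitary representation $\tau_\infty(b)[v]=\delta_P(b)^{-1/2}[bv]$. The function $g\mapsto[gv_0]$ is a $K_p$-invariant vector in $\Ind_P^G\tau_\infty$. It is a Hecke eigenvector, because each Hecke operator has bounded eigenvalues on the $F_j$, and these converge along the ultrafilter. Let $\pi$ be the irreducible representation it generates.

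By Theorem D, all vectors in $\pi$ take $N(\Q_p)$-invariant values. Evaluation at the identity therefore intertwines $\Theta_\nu$ on $\pi^I$ with the unitary operator $\tau_\infty(t_p)$. So $z=[v_0]$ lies in a finite dimensional subspace stable under $\tau_\infty(t_p)$, and $\tau_\infty(t_p)^kz\to z$ along some sequence $k\to\infty$. Let $\phi_j$ be the pullback of $F_j$ to $\mathcal X$, and put
\[
a_k\ =\ \lim_j\ \|1_{\mathcal E_j}\,\tau(t_p)^k\phi_j\| .
\]
Then $|a_k-a_0|\leq\|\tau_\infty(t_p)^kz-z\|$. Hence $a_k^2\geq\epsilon/2$ for infinitely many $k\geq0$.

But $a_k^2$ is the limiting mass of $\phi_j$ on the translate of $\mathcal E_j$ by $t_p^k$ in $\mathcal X$. This translation replaces $H$ by $H-k(\log p)\nu$. By (\ref{alpha}), for $j$ large the translate lies in the region
\[
Y_j-C(k+1)\ \leq\ h\ \leq\ Y_j-ck+C ,
\]
with positive $c,C$ independent of $j$ and $k$. These regions are disjoint when $k$ runs through a sufficiently sparse sequence. Along such a sequence the $a_k^2$ have sum at most $1$, a contradiction.\qed

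\appendix
\section{Appendix}

We collect here the facts about spherical representations used above. Let $G$ be split semisimple over $\Q_p$. If a $K_p$-invariant unit vector in a unitary representation is an eigenvector of the spherical Hecke algebra, its diagonal matrix coefficient is a zonal spherical function. The vector therefore generates an irreducible representation.

Let $\pi$ be a smooth irreducible spherical representation with Satake parameter $\chi$. Let $I$ be the Iwahori subgroup attached to $B$, and $e_I$ the average over $I$. For a Borel subgroup $B'=T_pN'$ and a $B'$-dominant cocharacter $\mu$, define
\[
\Theta^{B'}_\mu\ =\ \delta_{B'}(\mu(p))^{-1/2}\,e_I\,\pi(\mu(p))\,e_I,\qquad \Theta_\mu=\Theta^B_\mu .
\]
By the Iwahori factorization, the average $e_I$ on the left may be replaced by the average over $I\cap N'$, and $\Theta^{B'}_\mu\Theta^{B'}_{\mu'}=\Theta^{B'}_{\mu+\mu'}$.

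By a theorem of Borel and Casselman \cite{BorelIw,Cass}, the projection from $\pi^I$ to the Jacquet module of $\pi$ along $B$ is bijective. It carries $\Theta_\mu$ to the normalized action of $\mu(p)$. The Jacquet module of $\pi$ is a subquotient of that of the principal series, whose composition factors are the characters $w\chi$, $w\in W$. Hence $\dim\pi^I\leq|W|$, and
\begin{equation}\label{charpoly}
\prod_{w\in W}\bigl(\Theta_\mu-\chi(w\mu)\bigr)\ =\ 0\qquad\text{on }\pi^I .
\end{equation}

\begin{lem}\label{lem:dominant}
Choose $\chi$ within its $W$-orbit so that $|\chi(\mu)|=p^{\langle\lambda,\mu\rangle}$ with $\lambda$ dominant for $B$. Then $\chi$ is a joint eigenvalue of the $\Theta_\mu$ on $\pi^I$.
\end{lem}

\begin{proof}
Let $R\supset B$ be the parabolic subgroup whose Levi factor $M_R$ has the roots orthogonal to $\lambda$. The principal series of $M_R$ induced from $\chi$ is unitary up to a twist. Its spherical constituent $\pi_0$ is therefore a direct summand, and is tempered up to that twist.

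Now $\Ind_{\overline R}^G\pi_0$ is a standard module. The standard intertwining operator from it to $\Ind_R^G\pi_0$ converges and has irreducible image \cite[XI.2]{BW}. By the Gindikin--Karpelevich formula \cite{Cass}, it multiplies the spherical vector by
\[
\prod_{\langle\lambda,\alpha^\vee\rangle>0}\frac{1-p^{-1}\chi(\alpha^\vee)^{-1}}{1-\chi(\alpha^\vee)^{-1}}\ \neq\ 0 .
\]
The image is therefore $\pi$, and $\pi$ embeds in $\Ind_B^G\chi$. By Frobenius reciprocity, $\chi$ is a quotient of the normalized Jacquet module of $\pi$.
\end{proof}

\end{document}
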